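\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Optimal wavelet thresholding]{Optimal wavelet thresholding in variable Lebesgue spaces and generalized Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


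\begin{abstract}
In a variable Lebesgue space the greedy algorithm for wavelets can miss the best $N$-term error by a power of $N$. We give an explicit thresholding rule that attains this error up to a constant. We then consider all separable Banach function spaces $X$ such that the maximal operator is bounded on $X$ and on its associate space. We prove that thresholding, tuned to the number of terms or to the accuracy, can be optimal in $X$ if and only if $X$ is a generalized Orlicz space, and that wavelets are a greedy basis of $X$ if and only if $X$ is a weighted $L^p$ space. We also extend the DeVore--Jawerth--Popov characterization of approximation spaces to every such $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space of functions on $\R^n$ in which a wavelet system $\{\psi_I\}_{I\in\I}$ is an unconditional basis, so that each $f\in X$ has an expansion
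\[ f=\sum_{I\in\I}c_I\psi_I. \]
Here $\psi_I$ is a mother wavelet that has been translated and dilated, without changing its height, to fit a dyadic cube $Q_I$. Let $\Sigma_N$ consist of the sums with at most $N$ terms, and let
\[ \sigma_N(f)=\inf_{g\in\Sigma_N}\|f-g\|_X. \]
There are two basic problems about this quantity. The first is to find a simple rule that selects $N$ terms with an error comparable to $\sigma_N(f)$. The second is to describe the functions for which $\sigma_N(f)$ decays at a given rate.

Both have been solved in $L^p$, $1<p<\infty$. Temlyakov~\cite{Te} proved that it suffices to keep the $N$ terms of largest norm. A basis with this property is called greedy. By the theorem of Konyagin and Temlyakov~\cite{KT}, an unconditional basis is greedy exactly when it is democratic, that is, when all sums of the same number of normalized basis vectors have comparable norms. DeVore, Jawerth and Popov~\cite{DJP} proved that the rate $N^{-s/n}$ corresponds to smoothness of order $s$ in the Lebesgue space with exponent $(1/p+s/n)^{-1}$.

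Away from the Lebesgue scale democracy fails. Wojtaszczyk~\cite{Wo} showed this for the Haar system in rearrangement invariant spaces. The failure was quantified for Orlicz spaces by Garrig\'os, Hern\'andez and Martell~\cite{GHM}, for Lorentz spaces in~\cite{HMN}, and for weighted Orlicz spaces in~\cite{Na}. For the variable Lebesgue spaces $\Lp$, after work of Kopaliani~\cite{Ko} on the line, Cruz-Uribe, Hern\'andez and Martell~\cite{CHM} proved that in the worst case the greedy error is of order
\[ N^{\frac1{p_-}-\frac1{p_+}}\,\sigma_N(f), \]
where $p_-$ and $p_+$ are the essential infimum and supremum of the exponent. For the second problem, democracy estimates give necessary conditions and sufficient conditions, but these do not match unless the basis is democratic~\cite{GHM,GHN}.

We solve both problems in $\Lp$, and we determine how far the solutions extend. Given $f\in\Lp$ and $\lambda>0$, let $e_1(\lambda)\ge e_2(\lambda)\ge\cdots$ be the decreasing rearrangement of the numbers
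\begin{equation}\label{eqn:score}
\int_{Q_I}\Big(\frac{|c_I|}{\lambda}\Big)^{p(x)}\,dx,\qquad I\in\I,
\end{equation}
and define
\begin{equation}\label{eqn:lambda}
\lambda_N(f)=\inf\big\{\lambda>0: e_{N+k}(\lambda)\le 1/k \text{ for all } k\ge1\big\}.
\end{equation}
Let $T_Nf$ be the sum of the $N$ terms $c_I\psi_I$ for which \eqref{eqn:score} is largest when $\lambda=\lambda_N(f)$. Ties may be broken in any way, and $T_Nf=f$ if $f\in\Sigma_N$.

\begin{theorem}\label{thm:main}
Suppose that $1<p_-\le p_+<\infty$ and that the Hardy--Littlewood maximal operator $M$ is bounded on $\Lp(\R^n)$. For every admissible wavelet family there is a constant $C$ such that
\[ \|f-T_Nf\|_\pp\le C\,\sigma_N(f),\qquad f\in\Lp(\R^n),\quad N\ge1. \]
\end{theorem}

The hypotheses are those of \cite{CHM}; the definitions are recalled in Section~\ref{section:prelim}. The proof works in generalized Orlicz (or Musielak--Orlicz) spaces $L^\varphi$, where $t^{p(x)}$ is replaced by a doubling Young function $\varphi(x,t)$.

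Our central result is that no thresholding rule works in any other space. By a \emph{ranking} we mean a family $\theta=\{\theta_I\}_{I\in\I}$ of increasing homeomorphisms of $[0,\infty)$. We write $G^\theta_mf$ for the sum of the $m$ terms of $f$ with the largest values of $\theta_I(|c_I|)$. Inequalities for $G_m^\theta f$ are required whenever such terms exist, and for every way of breaking ties. We call a Banach function space $X$ \emph{regular} if it is separable and $M$ is bounded on $X$ and on its associate space $X'$.

\begin{theorem}\label{thm:char}
Given a regular space $X$ and an admissible wavelet family, the following are equivalent.
\begin{enumerate}
\item[(a)] $X=L^\varphi$, with equivalent norms, for some doubling generalized Young function $\varphi$.
\item[(b)] There is a constant $C$ such that for each $\epsilon>0$ some ranking satisfies $\|f-G_N^\theta f\|_X\le C\epsilon$ for all $N$ and $f$ with $\sigma_N(f)\le\epsilon$.
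\item[(c)] There is a constant $C$ such that for each $N$ some ranking satisfies $\|f-G_{2N}^\theta f\|_X\le C\sigma_N(f)$ for all $f$.
\item[(d)] There are $C>0$ and $K\in\N$ such that, for each of infinitely many $N$, some ranking satisfies $\|f-G_{KN}^\theta f\|_X\le C$ for all $f$ with $\sigma_N(f)\le1$.
\end{enumerate}
\end{theorem}

Thus the losses found in \cite{CHM,GHM,Na} can be removed by ranking the coefficients differently, whereas in the Lorentz spaces $L^{p,q}$, $p\neq q$, no ranking is optimal (Corollary~\ref{cor:invariant}). If we insist on exactly $N$ terms and on a ranking that does not depend on the accuracy, very few spaces remain. In particular, for nonconstant $\pp$ the ranking in Theorem~\ref{thm:main} has to depend on $f$.

\begin{theorem}\label{thm:greedy}
Given a regular space $X$ and an admissible wavelet family, the following are equivalent.
\begin{enumerate}
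\item[(a)] $X=L^p(w)$, with equivalent norms, for some $1<p<\infty$ and $w\in A_p$.
\item[(b)] The wavelets are a greedy basis of $X$.
\item[(c)] There is a constant $C$ such that for each $N$ some ranking satisfies $\|f-G_N^\theta f\|_X\le C\sigma_N(f)$ for all $f$.
\end{enumerate}
\end{theorem}

That (a) implies (b) is known (see~\cite{Na}). The converse was known within the families of spaces listed above.

The second problem has a solution in every regular space. For $\alpha>0$ and $0<q\le\infty$, the approximation space $\A^\alpha_q(X)$ is defined by the quasi-norm
\[ \|f\|_{\A^\alpha_q(X)}=\|f\|_X+\big\|\{2^{j\alpha}\sigma_{2^j}(f)\}_{j\ge0}\big\|_{\ell^q}. \]
For $s>0$, let $X_s=X\cdot L^{n/s}$ be the space of pointwise products, with
\[ \|F\|_{X_s}=\inf\Big\{\|g\|_X: |F|\le g\,h^{s/n},\ g,h\ge0,\ \int_{\R^n}h\,dx\le1\Big\}. \]
Fix an integer $k>s$. We measure smoothness with the maximal function (see~\cite{DS})
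\[ f^\sharp_s(x)=\sup_{R\ni x}\ \ell(R)^{-s}\inf_{\deg P<k}\frac1{|R|}\int_R|f-P|\,dy, \]
where $R$ is a cube, $\ell(R)$ is its side length and $P$ is a polynomial. Let $Y^s$ be the set of $f\in X$ for which $\|f\|_{Y^s}=\|f^\sharp_s\|_{X_s}$ is finite.

\begin{theorem}\label{thm:DJP}
Let $X$ be regular and $0<s<k$. Suppose the wavelets are admissible, compactly supported, of class $C^k$, and orthogonal to the polynomials of degree less than $k$. Then for $f\in Y^s$ and $g\in\Sigma_N$,
\[ \sigma_N(f)\le CN^{-s/n}\|f\|_{Y^s},\qquad \|g\|_{Y^s}\le CN^{s/n}\|g\|_X. \]
Consequently, the approximation spaces are the real interpolation spaces
\[ \A^\alpha_q(X)=(X,Y^s)_{\alpha n/s,\,q},\qquad 0<\alpha<s/n,\quad 0<q\le\infty. \]
\end{theorem}

If $X=\Lp$, then $X_s=L^{p_s(\cdot)}$ with $1/p_s(x)=1/p(x)+s/n$, so the relation of DeVore, Jawerth and Popov holds at each point. In $L^\varphi$ we also obtain an explicit condition on the coefficients (Theorem~\ref{thm:coeff}).

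Section~\ref{section:prelim} contains the background we need. Theorem~\ref{thm:main} is proved in Section~\ref{section:main}, Theorems~\ref{thm:char} and~\ref{thm:greedy} in Section~\ref{section:char}, and Theorem~\ref{thm:DJP} in Section~\ref{section:approx}. Section~\ref{section:TL} extends Theorem~\ref{thm:main} to variable exponent Triebel--Lizorkin spaces. The constants implicit in $\lesssim$ and $\approx$ may depend on the space, the wavelets and fixed parameters, but never on $f$, on $N$, or on a set of indices. We write $\avg{g}{Q}$ for the average of $g$ on $Q$.

\section{Function spaces and wavelets}\label{section:prelim}

\subsection*{Banach function spaces}
We work with real scalars. A Banach function space is a Banach space $X$ of measurable functions on $\R^n$ that contains the characteristic functions of cubes, in which $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$, and which has the Fatou property: $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$. By convention $\|f\|_X=\infty$ if $f\notin X$. The associate norm is $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\le1\}$, and $X''=X$ isometrically. See~\cite{LN}.

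Such a space is separable if and only if it is order continuous, that is, dominated convergence holds for its norm. In that case, for each $f\in X$,
\begin{equation}\label{eqn:ac}
\lim_{|E|\to0}\|f\chi_E\|_X=0,\qquad \lim_{r\to\infty}\|f\chi_{\{|x|>r\}}\|_X=0.
\end{equation}
By a recent theorem of Lerner~\cite{Le}, the condition on $X'$ in the definition of a regular space is redundant if $X$ is $q$-concave for some finite $q$. We will not need this.

\subsection*{Generalized Orlicz spaces}
A doubling generalized Young function is a function $\varphi:\R^n\times[0,\infty)\to[0,\infty)$ that is measurable in $x$ and, for almost every $x$, is convex in $t$, vanishes exactly at $t=0$, and satisfies $\varphi(x,2t)\le C\varphi(x,t)$ with $C$ independent of $x$ and $t$. Then $\varphi(x,\cdot)$ is superadditive, and there is $\beta\ge1$ such that
\begin{equation}\label{eqn:growth}
u\,\varphi(x,t)\le\varphi(x,ut)\le u^\beta\varphi(x,t),\qquad u\ge1.
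\end{equation}
The modular and the norm of $L^\varphi$ are
\[ \rho(f)=\int_{\R^n}\varphi(x,|f(x)|)\,dx,\qquad \|f\|_\varphi=\inf\{\lambda>0:\rho(f/\lambda)\le1\}, \]
and \eqref{eqn:growth} gives
\begin{equation}\label{eqn:modnorm}
\min\big(\rho(f),\rho(f)^{1/\beta}\big)\le\|f\|_\varphi\le\max\big(\rho(f),\rho(f)^{1/\beta}\big).
\end{equation}
For these spaces see~\cite{HH}.

The choice $\varphi(x,t)=t^{p(x)}$ gives $\Lp$. Under the hypotheses of Theorem~\ref{thm:main} this space is regular, by Diening's duality theorem \cite[Corollary~4.64]{CF}. The choice $\varphi(x,t)=(tw(x))^{p(x)}$ gives the weighted spaces of \cite[Section~4]{CHM}, and the assumption made there, that $(\pp,w)$ is an $M$-pair, makes them regular.

\subsection*{Wavelets}
Let $\D$ be the set of dyadic cubes and let $\psi^1,\dots,\psi^L$ generate an orthonormal wavelet basis of $L^2(\R^n)$. Put $\I=\D\times\{1,\dots,L\}$. If $I=(Q,l)$ and $Q=2^{-j}([0,1)^n+z)$, set
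\[ Q_I=Q,\qquad \psi_I(x)=\psi^l(2^jx-z),\qquad c_I=c_I(f)=\frac1{|Q|}\int_{\R^n}f\psi_I\,dx. \]
For $A\subset\I$ let $P_Af=\sum_{I\in A}c_I\psi_I$, and let
\[ \W f=\Big(\sum_{I\in\I}|c_I|^2\chi_{Q_I}\Big)^{1/2}. \]
As in \cite{CHM}, the family is \emph{admissible} if the norms of $f$ and $\W f$ in $L^p(w)$ are equivalent for all $1<p<\infty$ and all Muckenhoupt weights $w\in A_p$, with constants controlled by $p$ and $[w]_{A_p}$. The Haar, spline, Daubechies and Lemari\'e--Meyer wavelets are examples.

If $X$ is regular, Rubio de Francia extrapolation (\cite[Chapter~4]{CMP}, \cite{CMM}) gives
\begin{equation}\label{eqn:square}
\|f\|_X\approx\|\W f\|_X.
\end{equation}
The same method places each $f\in X$ in some $L^2(w)$, $w\in A_2$, where it is the sum of its wavelet series. By \eqref{eqn:square} and order continuity the series also converges unconditionally in $X$. We record two consequences of \eqref{eqn:square}:
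\begin{equation}\label{eqn:sandwich}
\begin{gathered}
\|P_Af\|_X\lesssim\|f\|_X,\\
\Big\|\sup_I|c_I|\chi_{Q_I}\Big\|_X\lesssim\|f\|_X\lesssim\Big\|\sum_I|c_I|\chi_{Q_I}\Big\|_X.
\end{gathered}
\end{equation}
In Sections~\ref{section:main}--\ref{section:approx}, $X$ is regular and the wavelets are admissible.

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

The idea is that wavelets are democratic for the modular, even when they are not democratic for the norm. We begin with two lemmas that hold in every regular space.

Call $\Gamma\subset\I$ \emph{sparse} if there are pairwise disjoint sets $E_I\subset Q_I$, $I\in\Gamma$, with $|E_I|\ge|Q_I|/2$. We use the same word for families of cubes. The first lemma is a version of the count of lighted cubes in \cite[Lemma~4.3]{GHM}, and the second is the usual duality argument for sparse families.

\begin{lemma}\label{lemma:light}
Every family of $m$ dyadic cubes has a sparse subfamily with at least $m/2$ members. Hence every set of $m$ indices has a sparse subset with at least $m/(2L)$ members.
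\end{lemma}

\begin{proof}
Call the maximal members of the family that are strictly contained in a member $Q$ the successors of $Q$. Each cube is a successor of at most one cube, so at most $m/2$ cubes have two or more successors. For each of the other cubes $Q$, let $E_Q$ be $Q$ with its successor, if any, removed. These sets are disjoint and $|E_Q|\ge|Q|/2$.
\end{proof}

\begin{lemma}\label{lemma:sparse}
If $\Gamma$ is finite and sparse, then for all scalars $c_I$,
\[ \Big\|\sum_{I\in\Gamma}c_I\psi_I\Big\|_X\approx\Big\|\sum_{I\in\Gamma}|c_I|\chi_{Q_I}\Big\|_X\approx\Big\|\sum_{I\in\Gamma}|c_I|\chi_{E_I}\Big\|_X. \]
\end{lemma}

\begin{proof}
By \eqref{eqn:sandwich} we only have to bound the second norm by the third. If $g\ge0$ and $\|g\|_{X'}\le1$, then
\[ \sum_{I\in\Gamma}|c_I|\int_{Q_I}g\,dx\le2\sum_{I\in\Gamma}|c_I|\int_{E_I}Mg\,dx\le2\|Mg\|_{X'}\Big\|\sum_{I\in\Gamma}|c_I|\chi_{E_I}\Big\|_X. \]
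Since $M$ is bounded on $X'$, we may take the supremum over $g$.
\end{proof}

For the rest of this section $X=L^\varphi$. Define
\[ \varphi_I(t)=\int_{Q_I}\varphi(x,t)\,dx. \]
Each $\varphi_I$ is an increasing homeomorphism of $[0,\infty)$ and satisfies \eqref{eqn:growth}.

\begin{prop}\label{prop:democracy}
Let $\card(\Gamma)=m$, $f=\sum_{I\in\Gamma}c_I\psi_I$ and $\tau>0$.
\begin{enumerate}
\item[(i)] If $\varphi_I(|c_I|)\le\tau$ for all $I\in\Gamma$, then $\|f\|_\varphi\lesssim1+m\tau$.
\item[(ii)] If $\varphi_I(|c_I|)\ge\tau$ for all $I\in\Gamma$ and $m\tau\ge1$, then $\|f\|_\varphi\gtrsim(m\tau)^{1/\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma=1-1/(2L)$. Repeated use of Lemma~\ref{lemma:light} partitions $\Gamma$ into sparse sets $\Gamma_0,\Gamma_1,\dots$ with $\card(\Gamma_j)\le\gamma^jm$ and $\card(\Gamma_0)\ge m/(2L)$.

In case (i), the function $\sum_{I\in\Gamma_j}|c_I|\chi_{E_I}$ has modular at most $\gamma^jm\tau$. By Lemma~\ref{lemma:sparse} and \eqref{eqn:modnorm},
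\[ \|P_{\Gamma_j}f\|_\varphi\lesssim\gamma^{j/\beta}(1+m\tau), \]
and we sum in $j$. In case (ii), superadditivity gives
\[ \rho\Big(\sum_{I\in\Gamma_0}|c_I|\chi_{Q_I}\Big)\ge\sum_{I\in\Gamma_0}\varphi_I(|c_I|)\ge\frac{m\tau}{2L}. \]
Hence $\|f\|_\varphi\gtrsim\|P_{\Gamma_0}f\|_\varphi\gtrsim(m\tau)^{1/\beta}$, again by Lemma~\ref{lemma:sparse} and \eqref{eqn:modnorm}.
\end{proof}

In the next lemma $\sigma_0(f)=\|f\|_\varphi$.

\begin{lemma}\label{lemma:count}
There is a constant $C_0$ such that if $N\ge0$, $k\ge1$ are integers and $\lambda>C_0\sigma_N(f)$, then
\[ \card\{I:\varphi_I(|c_I|/\lambda)\ge1/k\}<N+k. \]
\end{lemma}

\begin{proof}
Suppose that for some $\lambda>0$ this set has at least $N+k$ elements, and let $g\in\Sigma_N$. Then the set contains a subset $\Gamma$ of $k$ indices at which the coefficients of $g$ vanish. By Proposition~\ref{prop:democracy}(ii),
\[ \lambda\lesssim\|P_\Gamma f\|_\varphi=\|P_\Gamma(f-g)\|_\varphi\lesssim\|f-g\|_\varphi. \]
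Hence $\lambda\le C_0\sigma_N(f)$ for a fixed constant $C_0$.
\end{proof}

The case $N=0$ and \eqref{eqn:growth} show that, for every $\lambda>0$, the numbers $\varphi_I(|c_I|/\lambda)$ tend to zero. So they have a decreasing rearrangement $e_j(\lambda)$, and by \eqref{eqn:growth} each $e_j$ is continuous and nonincreasing in $\lambda$. Define $\lambda_N(f)$ by \eqref{eqn:lambda}. If $f\notin\Sigma_N$, then $e_{N+1}(\lambda)\to\infty$ as $\lambda\to0$, so the infimum is positive and is attained. By Lemma~\ref{lemma:count},
\begin{equation}\label{eqn:lambda-sigma}
\lambda_N(f)\le C_0\sigma_N(f).
\end{equation}

Theorem~\ref{thm:main} is a special case of the next result. Note that $\lambda_N(f)$ is only needed up to a factor of two. For a finite sum it can therefore be located by bisection, with one sort at each step. The proof starts from the exchange argument of \cite{KT,Te}.

\begin{theorem}\label{thm:general}
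Let $L^\varphi$ be regular, let $f\in L^\varphi\setminus\Sigma_N$, and let $\lambda_N(f)\le\lambda\le2\lambda_N(f)$. If $\Lambda$ is a set of $N$ indices with the largest values of $\varphi_I(|c_I|/\lambda)$, then
\[ \|f-P_\Lambda f\|_\varphi\lesssim\sigma_N(f). \]
\end{theorem}

\begin{proof}
Let $g\in\Sigma_N$, and let $A$ be a set of exactly $N$ indices outside of which the coefficients of $g$ vanish. Since $f$ and $f-g$ have the same coefficients outside $A$,
\begin{equation}\label{eqn:exchange}
\begin{gathered}
\|f-P_\Lambda f\|_\varphi\lesssim\|f-g\|_\varphi+\|P_{A\setminus\Lambda}f\|_\varphi,\\
\|P_{\Lambda\setminus A}f\|_\varphi\lesssim\|f-g\|_\varphi.
\end{gathered}
\end{equation}
It is enough to prove that $\|P_{A\setminus\Lambda}f\|_\varphi\lesssim\|f-g\|_\varphi$.

Let $m=\card(A\setminus\Lambda)=\card(\Lambda\setminus A)$ and $\tau=e_{N+1}(\lambda)>0$. List $A\setminus\Lambda$ as $I_1,\dots,I_m$ in decreasing order of $\varphi_I(|c_I|/\lambda)$. As none of these indices is in $\Lambda$, and $\lambda\ge\lambda_N(f)$,
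\begin{equation}\label{eqn:tail}
\varphi_{I_k}(|c_{I_k}|/\lambda)\le e_{N+k}(\lambda)\le\min(\tau,1/k).
\end{equation}
If $m\tau\le1$, then Proposition~\ref{prop:democracy}(i) and \eqref{eqn:lambda-sigma} give
\[ \|P_{A\setminus\Lambda}f\|_\varphi\lesssim\lambda\lesssim\|f-g\|_\varphi. \]

Now suppose that $m\tau>1$. Divide the indices $I_k$ into the block $k\le1/\tau$, numbered $0$, and the blocks $2^{i-1}/\tau<k\le2^i/\tau$ for $1\le i\le\lceil\log_2(m\tau)\rceil$. Block $i$ has at most $2^i/\tau$ elements, and on it the left side of \eqref{eqn:tail} is at most $2^{1-i}\tau$. Applying Proposition~\ref{prop:democracy}(i) to each block, we get
\[ \|P_{A\setminus\Lambda}f\|_\varphi\lesssim\lambda\big(1+\log(m\tau)\big)\lesssim\lambda(m\tau)^{1/\beta}. \]
On the other hand, $\varphi_I(|c_I|/\lambda)\ge\tau$ for the $m$ indices in $\Lambda\setminus A$. By Proposition~\ref{prop:democracy}(ii) and \eqref{eqn:exchange},
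\[ \lambda(m\tau)^{1/\beta}\lesssim\|P_{\Lambda\setminus A}f\|_\varphi\lesssim\|f-g\|_\varphi. \qedhere \]
\end{proof}

\section{Proof of Theorems~\ref{thm:char} and~\ref{thm:greedy}}\label{section:char}

In Theorem~\ref{thm:char}, each of (b) and (c) clearly implies (d). We first show that (a) implies both. For $X=L^\varphi$ let
\begin{equation}\label{eqn:tN}
t_{I,N}=\varphi_I^{-1}(1/N).
\end{equation}
The ranking in (c) will be $\theta_I(t)=t/t_{I,N}$. This is the ordinary greedy algorithm with a normalization of the basis that depends on $N$. Thresholding in a normalization other than that of $X$ appears, for a different purpose, in \cite{CDH}. The comparison of $2N$ greedy terms with the best $N$ terms comes from \cite{DKKT}.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} and {\rm(c)}]
For (b), take $\theta_I(t)=\varphi_I(t/\epsilon)$. Choose $g\in\Sigma_N$ with $\|f-g\|_\varphi\le2\epsilon$, let $\Lambda$ be the selected set, and define $A$ and $m$ as in the last proof. Let $\tau$ be the largest value of $\theta_I(|c_I|)$ on $A\setminus\Lambda$; we may assume $m\tau>0$. All values on $\Lambda\setminus A$ are at least $\tau$, so Proposition~\ref{prop:democracy}(ii) and \eqref{eqn:exchange} give $m\tau\lesssim1$. Then Proposition~\ref{prop:democracy}(i) gives $\|P_{A\setminus\Lambda}f\|_\varphi\lesssim\epsilon$, and (b) follows from \eqref{eqn:exchange}.

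For (c), let $\lambda>C_0\sigma_N(f)$. By Lemma~\ref{lemma:count}, fewer than $2N$ indices satisfy $|c_I|\ge\lambda t_{I,N}$, so all of them belong to the selected set $\Lambda$. By Proposition~\ref{prop:democracy}(i), $\|P_{A\setminus\Lambda}f\|_\varphi\lesssim\lambda$ for every set $A$ of $N$ indices. Since \eqref{eqn:exchange} holds for any set $\Lambda$, this proves (c).
\end{proof}

We now assume (d) and construct $\varphi$. We first extract a form of democracy from the rankings. We then obtain a modular by counting cubes, and finally we make it convex and doubling.

\begin{lemma}\label{lemma:levels}
There is a constant $D$ such that, for infinitely many $m$, there are positive numbers $\{t^m_Q\}_{Q\in\D}$ with
\begin{equation}\label{eqn:levels}
D^{-1}\le\Big\|\Big(\sum_{Q\in\Gamma}(t^m_Q)^2\chi_Q\Big)^{1/2}\Big\|_X\le D
\end{equation}
for every family $\Gamma$ of $m$ dyadic cubes.
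\end{lemma}

\begin{proof}
Take $N$ and $\theta$ as in (d), let $m=KN$, and identify $Q$ with the index $(Q,1)$. For $\tau>0$ put
\[ S_\Gamma(\tau)=\sum_{Q\in\Gamma}\theta_Q^{-1}(\tau)\psi_Q. \]
Call $\tau$ \emph{low} if $\|S_B(\tau)\|_X\le1$ for some family $B$ of $m$ cubes. All small $\tau$ are low.

Fix a low $\tau$ and such a $B$. Let $A$ be disjoint from $B$ with $\card(A)\le N$, and let $f=S_B(\tau)+\frac12S_A(\tau)$. Then $\sigma_N(f)\le1$ and $G^\theta_mf=S_B(\tau)$, so $\|S_A(\tau)\|_X\le2C$. Any family $\Gamma$ of $m$ cubes is the disjoint union of a subset of $B$ and at most $K$ such sets $A$. Hence
\[ \|S_\Gamma(\tau)\|_X\le C'\qquad\text{if $\tau$ is low and $\card(\Gamma)=m$}, \]
where $C'$ does not depend on $N$.

Since $\|S_\Gamma(\tau)\|_X\to\infty$ as $\tau\to\infty$, the low values have a finite supremum $\tau_*$. For $\tau>\tau_*$ we have $\|S_\Gamma(\tau)\|_X>1$. By continuity, $1\le\|S_\Gamma(\tau_*)\|_X\le C'$ for every family $\Gamma$ of $m$ cubes. Take $t_Q^m=\theta_Q^{-1}(\tau_*)$ and use \eqref{eqn:square}.
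\end{proof}

Let $\V$ be the set of measurable functions with values in $\{0\}\cup\{2^k:k\in\Z\}$. Given a sequence $a=\{a_k\}_{k\in\Z}$ of nonnegative measurable functions, define
\[ \rho_a(f)=\sum_{k\in\Z}\int_{\{f=2^k\}}a_k(x)\,dx,\qquad f\in\V. \]

\begin{prop}\label{prop:modular}
There are locally integrable functions $0\le a_k\le a_{k+1}$ and constants $\eta,C_1>0$ such that, for all $f\in\V$,
\begin{gather}
\|f\|_X<\eta\quad\Longrightarrow\quad\rho_a(f)\le2,\label{eqn:mod1}\\
\|f\|_X\le C_1\big(1+\rho_a(f)\big).\label{eqn:mod2}
\end{gather}
\end{prop}

\begin{proof}
For $m$ as in Lemma~\ref{lemma:levels}, $k\in\Z$ and $R\in\D$, let
\[ \mu^m_k(R)=\frac1m\card\{Q\in\D:Q\subset R,\ t_Q^m\le2^k\}. \]
Consider first a step function $f=\sum_{i=1}^r2^{k_i}\chi_{R_i}$, where the $R_i$ are disjoint dyadic cubes. Let $\Gamma_f$ be the family of cubes counted in $\sum_i\mu_{k_i}^m(R_i)$.

If $\Gamma_f$ has at least $2m$ members, then it has a sparse subfamily $\Gamma$ of $m$ cubes. By \eqref{eqn:levels} and Lemma~\ref{lemma:sparse},
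\[ D^{-1}\le\Big\|\sum_{Q\in\Gamma}t^m_Q\chi_Q\Big\|_X\lesssim\Big\|\sum_{Q\in\Gamma}t_Q^m\chi_{E_Q}\Big\|_X\le\|f\|_X. \]
So there is $\eta>0$, independent of $m$ and $f$, such that
\begin{equation}\label{eqn:count1}
\|f\|_X<\eta\quad\Longrightarrow\quad\sum_i\mu^m_{k_i}(R_i)<2.
\end{equation}
If $R'$ runs over the dyadic children of $R$, then
\begin{equation}\label{eqn:additive}
\sum_{R'}\mu^m_k(R')\le\mu_k^m(R)\le\frac1m+\sum_{R'}\mu_k^m(R').
\end{equation}
By \eqref{eqn:ac}, $\|2^k\chi_Q\|_X<\eta$ for all sufficiently small $Q\subset R$. Thus \eqref{eqn:count1} and \eqref{eqn:additive} imply that $\sup_m\mu_k^m(R)<\infty$.

In particular $\Gamma_f$ is finite, so each $R_i$ is partitioned by its maximal dyadic subcubes that are not in $\Gamma_f$. On such a cube $Q$ we have $f<t_Q^m$. Each of these cubes is either some $R_i$ or a child of a member of $\Gamma_f$, so there are at most $r+2^n\card(\Gamma_f)$ of them. If we sort them into groups of at most $m$ cubes and use \eqref{eqn:levels}, we get
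\begin{equation}\label{eqn:count2}
\|f\|_X\le D\Big(1+\frac rm+2^n\sum_i\mu_{k_i}^m(R_i)\Big).
\end{equation}

Pass to a sequence $m\to\infty$ along which $\mu^m_k(R)$ converges to a limit $\mu_k(R)$ for all $k$ and $R$. By \eqref{eqn:additive}, for fixed $k$ the functions
\[ h_{k,j}=\sum_{\ell(R)=2^{-j}}\frac{\mu_k(R)}{|R|}\chi_R \]
form a nonnegative dyadic martingale. Let $a_k$ be its almost everywhere limit as $j\to\infty$. Then $a_k\le a_{k+1}$, and $\int_Ra_k\le\mu_k(R)$ by Fatou's lemma. Hence \eqref{eqn:count1} gives \eqref{eqn:mod1} for step functions.

To prove \eqref{eqn:mod2} we must discard a possible singular part of $\mu_k$. Fix $T>0$. For large $j$, let $f_j$ be the restriction of $f$ to $\bigcup_i\{x\in R_i:h_{k_i,j}(x)\le T\}$. This is a step function built on cubes of side $2^{-j}$. Apply \eqref{eqn:count2} to it and let $m\to\infty$ to get
\[ \|f_j\|_X\le D\Big(1+2^n\sum_i\int_{R_i}\min(h_{k_i,j},T)\,dx\Big). \]
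By bounded convergence, $\limsup_j\|f_j\|_X\le D(1+2^n\rho_a(f))$. The set where $f\ne f_j$ has measure at most $T^{-1}\sum_i\mu_{k_i}(R_i)$. So by \eqref{eqn:ac}, $\|f-f_j\|_X\to0$ as $T\to\infty$, uniformly in $j$. This proves \eqref{eqn:mod2} for step functions, with $C_1=2^nD$.

A function in $\V$ with bounded support and finitely many values is an almost everywhere limit of step functions that take the same values and are supported in a fixed bounded set. Both estimates pass to the limit by dominated convergence. Every $f\in\V$ is the increasing limit of restrictions of $f$ of this kind, and the Fatou property completes the proof.
\end{proof}

\begin{lemma}\label{lemma:doubling}
There is $B\ge1$ such that $1+\rho_a(2f)\le B(1+\rho_a(f))$ for all $f\in\V$.
\end{lemma}

\begin{proof}
We adapt the classical argument that a separable Orlicz space has a doubling Young function. By \eqref{eqn:ac}, each $f\in X\cap\V$ is a finite sum of disjoint pieces of norm less than $\eta$. Hence $\rho_a$ is finite on $X\cap\V$.

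The measure $E\mapsto\rho_a(f\chi_E)$ has no atoms. So if it is finite, $f$ can be cut into any number of disjoint pieces with equal values of $\rho_a$. It is therefore enough to show that $\rho_a(2f)$ is bounded when $\rho_a(f)\le1$.

If it is not, there are $f_j\in\V$, $j\ge1$, with $\rho_a(f_j)\le1$ and $\rho_a(2f_j)\ge4^j$. Cut $f_j$ into $2^j$ equal pieces. One of them, $g_j$, satisfies $\rho_a(g_j)\le2^{-j}$ and $\rho_a(2g_j)\ge2^j$. For every $J$ we have $\rho_a(\max_{j\le J}g_j)\le1$. By \eqref{eqn:mod2} and the Fatou property, $g=\sup_jg_j$ belongs to $X\cap\V$. But $\rho_a(2g)\ge2^j$ for all $j$, a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(d)} implies {\rm(a)}]
Define
\[ b_k=\sum_{j\ge0}(2B)^{-j}a_{k+j},\qquad d_k=\inf_{j\ge0}2^{-j}b_{k+j}. \]
By Lemma~\ref{lemma:doubling},
\begin{equation}\label{eqn:d-upper}
\rho_d(f)\le\rho_b(f)=\sum_{j\ge0}(2B)^{-j}\rho_a(2^jf)\le2\big(1+\rho_a(f)\big).
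\end{equation}
In particular $b_k$ and $d_k$ are finite almost everywhere. Since $b_{k+1}\le2Bb_k$, we have
\begin{equation}\label{eqn:d-growth}
2d_k\le d_{k+1}\le2Bd_k.
\end{equation}

We claim that
\begin{equation}\label{eqn:d-lower}
\|f\|_X\le C_1\big(3+\rho_d(f)\big),\qquad f\in\V.
\end{equation}
Fix a function $h>0$ with integral $1$. Where $f(x)=2^k$, let $j(x)$ be the least $j\geq0$ such that $2^{-j}b_{k+j}(x)\le d_k(x)+h(x)$. Let $f_j$ be the restriction of $f$ to $\{x:j(x)=j\}$. Since $a_k\le b_k$, we have $\sum_j2^{-j}\rho_a(2^jf_j)\le\rho_d(f)+1$. By \eqref{eqn:mod2},
\[ \|f\|_X\le\sum_{j\ge0}2^{-j}\|2^jf_j\|_X\le C_1\sum_{j\ge0}2^{-j}\big(1+\rho_a(2^jf_j)\big), \]
which proves the claim.

If some $d_k$ vanishes on a set $E$, then all of them do, by \eqref{eqn:d-growth}. Then \eqref{eqn:d-lower} bounds $\|2^i\chi_E\|_X$ uniformly in $i$, so $|E|=0$. Thus $d_k>0$ almost everywhere. Now let
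\[ \varphi(x,t)=\int_0^t\sum_{k\in\Z}2^{-k}d_k(x)\chi_{[2^k,2^{k+1})}(u)\,du. \]
By \eqref{eqn:d-growth}, the integrand is nondecreasing in $u$ and $\varphi(x,2t)\le2B\varphi(x,t)$. So $\varphi$ is a doubling generalized Young function. Moreover, $\varphi(x,2^k)=\sum_{i<k}d_i(x)$ lies between $d_k(x)/(2B)$ and $d_k(x)$.

Given a measurable $f$, choose $\tilde f\in\V$ with $\tilde f\le|f|\le2\tilde f$. If $\|f\|_X<\eta$, then \eqref{eqn:mod1} and \eqref{eqn:d-upper} give $\rho(\tilde f)\le6$, so $\|f\|_\varphi\le12$. If $\|f\|_\varphi\le1$, then $\rho_d(\tilde f)\le2B$, and \eqref{eqn:d-lower} gives $\|f\|_X\le2C_1(3+2B)$. Hence $X=L^\varphi$, and Theorem~\ref{thm:char} is proved.
\end{proof}

\begin{cor}\label{cor:invariant}
If the norm of $X$ is translation invariant, then the conditions of Theorem~\ref{thm:char} hold if and only if $X$ is an Orlicz space with a doubling Young function. They fail in $L^{p,q}$ and in the mixed norm spaces $L^p(L^q)$ when $1<p,q<\infty$ and $p\ne q$.
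\end{cor}

\begin{proof}
Suppose $X=L^\varphi$. Then $\int_Q\varphi(x,1)\,dx\approx1$ uniformly over unit cubes. By convexity and \eqref{eqn:growth}, the averages of $\varphi(\cdot,t)$ on $[0,r]^n$ converge to a doubling Young function $\Phi(t)$ along some sequence $r\to\infty$. The averages on $x+[0,r]^n$ have the same limit, uniformly for $x$ in bounded sets.

If $f$ is a step function of norm one, then $\int\varphi(x+y,|f(x)|)\,dx\approx1$ for all $y$. Averaging over $y\in[0,r]^n$ gives $\int\Phi(|f|)\,dx\approx1$. So $X=L^\Phi$. Finally, in $L^{p,q}$ and $L^p(L^q)$ the norm of $\chi_Q$ is a multiple of a power of $|Q|$, and an Orlicz space with this property is a Lebesgue space.
\end{proof}

For Theorem~\ref{thm:greedy} we use a result of Tzafriri \cite[Theorem~1.b.12]{LT}. Suppose that in an order continuous Banach lattice the norm of each convergent sum of disjoint vectors is equivalent, with a fixed constant, to a function of the sequence of their norms. Then the lattice is order isomorphic to some $L^p(\mu)$, $1\le p<\infty$, or to some $c_0(\Gamma)$.

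\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Assume (a). Proposition~\ref{prop:democracy}, with $\varphi(x,t)=t^pw(x)$ and $\tau=1/m$, shows that every sum of $m$ normalized wavelets has norm comparable to $m^{1/p}$. So (b) holds by \cite{KT}. It is clear that (b) implies (c).

Assume (c). Fix $N$ and its ranking, and let $v_I=\theta_I^{-1}(1)\psi_I$. Let $A$ and $B$ be disjoint sets of $m\le N$ indices each, and let $E$ consist of $N-m$ further indices. Applying (c) to $\sum_{B\cup E}v_I+\frac12\sum_Av_I$, we get
\[ \Big\|\sum_{I\in A}v_I\Big\|_X\le2C\Big\|\sum_{I\in B}v_I\Big\|_X. \]
The case $m=1$ shows that all the norms $\|v_I\|_X$ are comparable. By unconditionality the same inequality holds for the normalized wavelets, with a constant independent of $N$. Overlapping sets can be compared through a third set, so the basis is democratic. By \eqref{eqn:square} there is a nondecreasing function $H$ such that
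\begin{equation}\label{eqn:H}
\Big\|\sum_{Q\in\Gamma}\frac{\chi_Q}{\|\chi_Q\|_X}\Big\|_X\approx H(\card(\Gamma))
\end{equation}
for all finite families $\Gamma$ of disjoint dyadic cubes.

Let $f_1,\dots,f_r$ be nonzero, disjointly supported dyadic step functions, and let $\delta>0$ be small. Divide each of the cubes on which $f_i$ is built into its maximal dyadic subcubes $Q$ with $\|f_i\chi_Q\|_X\le\delta$. By \eqref{eqn:ac} this produces a finite number $N_i$ of cubes for $f_i$. For small $\delta$ they are proper subcubes, and so $\|f_i\chi_Q\|_X\gtrsim\delta$, because $M\chi_Q\ge2^{-n}$ on the parent of $Q$. By \eqref{eqn:H},
\[ \|f_i\|_X\approx\delta H(N_i),\qquad\Big\|\sum_if_i\Big\|_X\approx\delta H\Big(\sum_iN_i\Big). \]
Let $g_1,\dots,g_r$ be another such family, with numbers $N_i'$ for the same small $\delta$. There is a fixed $c>0$ such that $\|f_i\|_X\le c\|g_i\|_X$ forces $H(N_i)<H(N_i')$, and hence $N_i<N_i'$. By homogeneity we conclude that
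\[ \|f_i\|_X\le2\|g_i\|_X\ \text{ for all } i\quad\Longrightarrow\quad\Big\|\sum_if_i\Big\|_X\lesssim\Big\|\sum_ig_i\Big\|_X, \]
with a constant independent of $r$. By order continuity, finitely many disjoint functions can be approximated by disjoint step functions. So the implication holds for arbitrary disjoint families, finite or infinite.

Since $X$ has no atoms, Tzafriri's theorem gives an order isomorphism $U$ of $X$ onto some $L^p(\mu)$. On bounded sets, $E\mapsto\|U\chi_E\|_p^p$ is a measure with the same null sets as Lebesgue measure. If $w$ is its density, then $X=L^p(w)$. The boundedness of $M$ forces $p>1$ and $w\in A_p$.
\end{proof}

\section{Approximation Spaces}\label{section:approx}

Again $X$ is any regular space. Fix $s>0$ and write $\kappa=s/n$. The next proposition does not require smooth wavelets.

\begin{prop}\label{prop:jackson}
For $f\in X$, let $F=\sup_I\ell(Q_I)^{-s}|c_I|\chi_{Q_I}$. Then
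\[ \|f\|_X\lesssim\|F\|_{X_s},\qquad\sigma_N(f)\lesssim N^{-\kappa}\|F\|_{X_s}. \]
\end{prop}

\begin{proof}
Let $F\le gh^\kappa$, where $g,h\ge0$ and $\int h\le1$. We order the cubes by
\[ \nu(Q)=|Q|\,\avg{h^{1/2}}{Q}^2\le\int_Qh\,dx\le1. \]
By Chebyshev's inequality, $|Q|h\le4\nu(Q)$ on at least half of $Q$. Since $|c_I|\le g\,(|Q_I|h)^\kappa$ on $Q_I$, it follows that
\begin{equation}\label{eqn:coeff}
|c_I|\lesssim\nu(Q_I)^\kappa\avg{g}{Q_I}.
\end{equation}

For $i\ge0$ let $\mathcal S_i=\{Q\in\D:2^{-i-1}<\nu(Q)\le2^{-i}\}$. Split $\mathcal S_i$ into three classes according to $\log_2\ell(Q)$ modulo $3$. If $R\subsetneq Q$ belong to the same class, then $|R|\le|Q|/8$ and $\nu(R)\ge\nu(Q)/2$, so that
\[ \avg{h^{1/2}}{R}\ge2\avg{h^{1/2}}{Q}. \]
These cubes $R$ therefore cover at most half of $Q$. Taking $E_Q$ to be the rest of $Q$, we see that each class is sparse. Hence
\[ 2^{-i-1}\card(\mathcal S_i)\le2\sum_{Q\in\mathcal S_i}|E_Q|\avg{h^{1/2}}{Q}^2\le6\int_{\R^n}M(h^{1/2})^2\,dx\lesssim1. \]

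Let $f_i$ be the sum of the terms of $f$ with $Q_I\in\mathcal S_i$. It has $O(2^i)$ terms, and $f=\sum_if_i$ by \eqref{eqn:coeff}. By \eqref{eqn:coeff} and Lemma~\ref{lemma:sparse}, applied to each class and each mother wavelet,
\[ \|f_i\|_X\lesssim2^{-i\kappa}\|Mg\|_X\lesssim2^{-i\kappa}\|g\|_X. \]
So for every $j\ge0$, the sum $\sum_{i<j}f_i$ has $O(2^j)$ terms and approximates $f$ with error $O(2^{-j\kappa}\|g\|_X)$. Both estimates follow.
\end{proof}

The Bernstein inequality comes from a pointwise factorization. Let $M_rg=M(|g|^r)^{1/r}$.

\begin{prop}\label{prop:bernstein}
Suppose the wavelets are compactly supported and of class $C^k$, $k>s$, and fix $r>1$. For each $f\in\Sigma_N$ there is $h\ge0$ such that
\[ f_s^\sharp\lesssim M_r(M\W f)\,h^\kappa,\qquad\int_{\R^n}h\,dx\lesssim N. \]
\end{prop}

\begin{proof}
Let $g=M\W f$, and let $Q_I^*$ be a fixed dilate of $Q_I$ that contains $Q_I$ and the support of $\psi_I$. Write $f=\sum_jf_j$, where $f_j$ collects the nonzero terms with $\ell(Q_I)=2^{-j}$. Let $U_j$ be the union of the corresponding cubes $Q_I^*$, and let $m_j=M\chi_{U_j}$. Then
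\[ |f_j|\lesssim g\chi_{U_j},\qquad\sum_j2^{jn}|U_j|\lesssim N. \]
With $\gamma=\kappa+1/r'$, we claim that almost everywhere
\begin{equation}\label{eqn:level}
(f_j)^\sharp_s\lesssim2^{js}m_j^\gamma\,M_rg.
\end{equation}

Let $R$ be a cube containing $x$; we may assume that it meets $U_j$. If $\ell(R)\le2^{-j}$, then $m_j(x)\gtrsim1$ and $\sup_R|\nabla^kf_j|\lesssim2^{jk}g(x)$. So a Taylor polynomial $P$ of $f_j$ of degree less than $k$ satisfies
\[ \ell(R)^{-s}\avg{|f_j-P|}{R}\lesssim\ell(R)^{k-s}2^{jk}g(x)\le2^{js}g(x). \]
If $\ell(R)>2^{-j}$, then a fixed dilate of $R$ contains one of the cubes forming $U_j$. Hence $m_j(x)\gtrsim2^{-jn}/|R|$, that is, $\ell(R)^{-s}\lesssim2^{js}m_j(x)^\kappa$. By H\"older's inequality we also have $\avg{|f_j|}{R}\lesssim M_rg(x)\,m_j(x)^{1/r'}$. This proves \eqref{eqn:level}.

Choose $1<u<\gamma/\kappa$ and set $h=\sum_j2^{jn}m_j^u$. Since $M$ is bounded on $L^u$, $\int h\lesssim N$. Moreover, $m_j\le\min\big(1,(2^{-jn}h)^{1/u}\big)$. As $\gamma/u>\kappa$, summing two geometric series gives
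\[ \sum_j2^{js}m_j^\gamma\le\sum_{j\in\Z}2^{jn\kappa}\min\big(1,(2^{-jn}h)^{\gamma/u}\big)\lesssim h^\kappa. \]
Now sum \eqref{eqn:level} over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DJP}]
By the vanishing moments, $|c_I|\lesssim\avg{|f-P|}{Q_I^*}$ whenever $\deg P<k$. So $F\lesssim f_s^\sharp$, and Proposition~\ref{prop:jackson} gives the first inequality and the continuous inclusion $Y^s\subset X$.

Since $M$ is bounded on $X$, so is $M_r$ for some $r>1$, by a theorem of Lerner and P\'erez~\cite{LP}. The second inequality thus follows from Proposition~\ref{prop:bernstein} and \eqref{eqn:square}. Finally, Jackson and Bernstein inequalities of the same order $\kappa$ for a space $Y\subset X$ imply that $\A^\alpha_q(X)=(X,Y)_{\alpha/\kappa,q}$ for $0<\alpha<\kappa$; see \cite[Chapter~7, Theorem~9.1]{DL}.
\end{proof}

For an arbitrary admissible family, Theorem~\ref{thm:DJP} remains true if the quasi-norm of $Y^s$ is replaced by the Triebel--Lizorkin quasi-norm
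\begin{equation}\label{eqn:TLnorm}
\Big\|\Big(\sum_I\big(\ell(Q_I)^{-s}|c_I|\big)^r\chi_{Q_I}\Big)^{1/r}\Big\|_{X_s},\qquad 0<r\le\infty.
\end{equation}
The Jackson inequality is contained in Proposition~\ref{prop:jackson}. For the Bernstein inequality, suppose $f=P_\Gamma f$ with $\card(\Gamma)=N$. Summing a geometric series, we see that the function in \eqref{eqn:TLnorm} is at most a constant times $(\W f)\,h^\kappa$, where $h=\sum_{I\in\Gamma}|Q_I|^{-1}\chi_{Q_I}$ has integral $N$.

When $X=\Lp$, the identity $X_s=L^{p_s(\cdot)}$ follows from Young's inequality $(gh^\kappa)^{p_s}\le g^p+h$ and the factorization $|F|=|F|^{p_s/p}(|F|^{p_s})^\kappa$. For finite $r$, \eqref{eqn:TLnorm} is then the quasi-norm of the space $\dot F^s_{p_s(\cdot),r}$ of \cite[Section~5]{CHM}.

In a generalized Orlicz space the rate can be read directly from the coefficients. With $t_{I,N}$ as in \eqref{eqn:tN}, let $\omega_N(f)$ be the $N$-th largest of the numbers $|c_I|/t_{I,N}$.

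\begin{theorem}\label{thm:coeff}
If $L^\varphi$ is regular, then for all $\alpha>0$ and $0<q\le\infty$,
\[ \|f\|_{\A^\alpha_q(L^\varphi)}\approx\big\|\{2^{j\alpha}\omega_{2^j}(f)\}_{j\ge0}\big\|_{\ell^q},\qquad f\in L^\varphi. \]
\end{theorem}

\begin{proof}
By \eqref{eqn:growth}, $t_{I,N}\le2t_{I,2N}$. Lemma~\ref{lemma:count} therefore gives $\omega_1(f)\le C_0\|f\|_\varphi$ and $\omega_{2N}(f)\le2C_0\sigma_N(f)$. This bounds the right side by the left.

Conversely, let $B_i=\{I:|c_I|>\omega_{2^i}(f)\,t_{I,2^i}\}$. Then $\card(B_i)<2^i$, and each $I$ with $c_I\ne0$ belongs to $B_i$ for all large $i$, because $t_{I,N}\to0$. By Proposition~\ref{prop:democracy}(i), $\|P_\Gamma f\|_\varphi\lesssim\omega_{2^i}(f)$ whenever $\Gamma\subset B_{i+1}\setminus B_i$. Hence
\[ \sigma_{2^j}(f)\le\|f-P_{B_j}f\|_\varphi\lesssim\sum_{i\ge j}\omega_{2^i}(f). \]
Since $B_0$ is empty, the case $j=0$ also bounds $\|f\|_\varphi$. The discrete Hardy inequality completes the proof.
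\end{proof}

\section{Variable Exponent Triebel--Lizorkin Spaces}\label{section:TL}

The power loss was also found in \cite[Section~5]{CHM} for Triebel--Lizorkin spaces, including those with $p_-\le1$, and it can be removed there too. Let $\pp$ and $\qq$ be bounded away from $0$ and $\infty$, and log-H\"older continuous locally and at infinity. Let $\mathbf F$ be one of the following:
\begin{itemize}
\item the homogeneous space $\dot F^s_{\pp,\qq}$ of \cite{CHM}, with $s$ constant;
\item the nonhomogeneous space $F^{s(\cdot)}_{\pp,\qq}$, with $s(\cdot)$ bounded and locally log-H\"older continuous.
\end{itemize}
In the second case only cubes with $|Q|\le1$ occur, and we assume that the wavelets are regular enough to characterize the space. In both cases each cube carries a bounded number of indices and, as shown in \cite[Section~5]{CHM},
\begin{equation}\label{eqn:F}
\|f\|_{\mathbf F}\approx\Big\|\Big(\sum_I\tilde c_I^{\,\qq}\chi_{Q_I}\Big)^{1/\qq}\Big\|_\pp,\qquad\tilde c_I=\ell(Q_I)^{-s(x_I)}|c_I|,
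\end{equation}
where $x_I$ is the center of $Q_I$.

\begin{theorem}
Define $T_N$ by \eqref{eqn:score} and \eqref{eqn:lambda}, with $\tilde c_I$ in place of $|c_I|$. Then for all $f\in\mathbf F$ and $N\ge1$,
\[ \|f-T_Nf\|_{\mathbf F}\lesssim\inf_{g\in\Sigma_N}\|f-g\|_{\mathbf F}. \]
\end{theorem}

\begin{proof}
Fix $0<\delta<\min(p_-,q_-)$. By log-H\"older continuity, $X=L^{\pp/\delta}$ is regular (see \cite[Chapter~3]{CF}). On sequences define the norm
\[ \|v\|_*=\Big\|\Big(\sum_I|v_I|^{\qq/\delta}\chi_{Q_I}\Big)^{\delta/\qq}\Big\|_X. \]
It satisfies the sequence versions of the inequalities \eqref{eqn:sandwich}. These and the triangle inequality are the only properties of the norm of a wavelet sum that were used in Section~\ref{section:main}. So Theorem~\ref{thm:general} holds for $\|\cdot\|_*$, with $\varphi(x,t)=t^{p(x)/\delta}$.

Apply it to $v_I=\tilde c_I^{\,\delta}$. Since $(v_I/\lambda^\delta)^{p(x)/\delta}=(\tilde c_I/\lambda)^{p(x)}$, it selects the same indices as $T_N$. By \eqref{eqn:F}, $\|v-P_Av\|_*\approx\|f-P_Af\|_{\mathbf F}^\delta$ for every finite set $A$. Hence $\|f-T_Nf\|_{\mathbf F}\lesssim\|f-P_Af\|_{\mathbf F}$ whenever $\card(A)\le N$. By \eqref{eqn:F} again, the right side is at most a constant times $\|f-g\|_{\mathbf F}$ for any $g$ whose coefficients vanish outside $A$.
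\end{proof}

\end{document}
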